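\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Sharp Uniform Moment Bounds for\\ Generalized Jackson Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact conditions under which the scaled steady-state queue lengths of a generalized Jackson network (GJN) have uniformly bounded moments. For every real $p\ge1$ and every station $k$, the $p$th moment of $(1-\rho_k)Z_k$ is bounded over all stable service rates if and only if, at the stations from which $k$ can be reached, service times have $p+1$ moments and interarrival times have two. We also give the necessary and sufficient condition in multi-scale heavy traffic, where the bound of \citet{GCD} needs $J+1$ moments to cover all $J$ stations. As a consequence, the product-form limit of \citet{DGX} holds under finite second moments and any separation of the loads, which answers two questions raised there. The proof compares the network, path by path, with finitely many single-server queues.
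\end{abstract}

\section{Introduction}

In a Jackson network, the steady-state queue length $Z_k$ at station $k$ is geometric \citep{Jack}. Its size is of order $1/(1-\rho_k)$, where $\rho_k$ is the traffic intensity at that station, whatever the loads elsewhere. A generalized Jackson network (GJN) allows general interarrival and service times, and no such formula is available. When all stations approach full utilization at a common rate, \citet{GZ} and \citet{BL} proved that the scaled stationary distribution converges to that of a semimartingale reflecting Brownian motion (SRBM); see also \citet{BDM} and \citet{Puh}. \citet{DGX} studied multi-scale heavy traffic, in which the spare capacity of station $j$ is of order $r^j$, and obtained a product of exponential distributions as $r\to0$. Their theorem assumes more than $J+1$ moments for a network with $J$ stations. They ask whether fewer moments suffice, and which other separations of the loads are allowed.

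The key input to their proof is the uniform moment bound of \citet{GCD}. For an integer $M$, it states that $\E[(r^kZ_k)^M]$ is bounded for small $r$ if the interarrival and service times have $M+1$ moments and $k\le M$. Because of the restriction $k\le M$, even the mean queue length at station $J$ is controlled only under $J+1$ moments.

In this paper, we remove the restriction on $k$, the multi-scale structure and the higher moments of the interarrival times. We prove that, for every real $p\ge1$ and every station $k$,
\begin{equation}\label{eq:result}
\sup_{\mu>\lambda}\ \E\big[\big((1-\rho_k)Z_k\big)^p\big]<\infty
\end{equation}
if and only if the stations from which $k$ can be reached have service times with $p+1$ moments and interarrival times with two moments. The supremum is over all service rate vectors with traffic intensities below one. For $p=1$, this is a network version of the bound of \citet{King}, with an explicit constant. In multi-scale heavy traffic, a weaker condition is necessary and sufficient: stations more heavily loaded than $k$ need only two moments. We then answer both questions of \citet{DGX}.

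For a single queue, the relation between $p$ and $p+1$ moments goes back to \citet{KW}. For networks with fixed service rates, moment finiteness was studied by \citet{DM} and \citet{BF}, and for tandem queues by \citet{Wolf} and \citet{SS}. These results do not give the scale of each queue as the loads vary. In the multi-scale regime, \citet{GCDG} proved moment bounds and product-form limits for SRBMs. \citet{CDG} proved process-level limits for GJNs under $2+\varepsilon$ moments and given initial conditions, allowing general separation and blocks of comparable stations. Our limit theorem is the steady-state counterpart of theirs, and uses the same elimination of lightly loaded stations.

The proof in \citet{GCD} is an induction on the basic adjoint relationship. Ours is a sample-path comparison. The idea of slowing the servers to rates with a common slack, and then bounding the total population by single queues, is due to \citet{CTK} and \citet{BC}; \citet{KeWh} give a related bound for fluid networks. In that form the comparison sees only the smallest spare capacity in the network. We apply it only to stations with at least roughly the spare capacity of station $k$, and treat the others as sources. These sources depend on the state of the network. We handle this dependence with the backlog calculus of \citet{Cruz} and with time averages.

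Section~\ref{sec:setting} describes the model and states the results. Section~\ref{sec:sketch} introduces the comparison queues and outlines the argument. Section~\ref{sec:proof} contains the proofs.

\section{Problem Setting and Main Results}\label{sec:setting}

\subsection{Generalized Jackson Network and Multi-Scale Heavy Traffic}

Vectors are columns, a prime denotes transposition, and vector inequalities hold componentwise. For a function $F$, we write $F(s,t]=F(t)-F(s)$.

The network has single-server, first-come-first-served (FCFS) stations $\J=\{1,\dots,J\}$ with unlimited buffers. At station $j$, the $n$th external interarrival time is $T_{e,j}(n)/\alpha_j$ and the $n$th service time is $T_{s,j}(n)/\mu_j$. The $n$th job to finish there is routed according to $\phi_j(n)=(\phi_{ji}(n))_{i\in\J}$. This is the $i$th unit vector with probability $P_{ji}$, and is zero if the job leaves. The $3J$ sequences are i.i.d.\ and mutually independent, and $T_{e,j}$, $T_{s,j}$, $\phi_j$ denote generic terms. The times $T_{e,j}$ and $T_{s,j}$ are positive with mean one and variances $c_{e,j}^2,c_{s,j}^2\le\infty$. If $\alpha_j=0$, there are no external arrivals to $j$ and we set $T_{e,j}\equiv1$. The network is open, so $\sR=I-P'$ has a nonnegative inverse.

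\paragraph{Markov process.} Let $Z_j(t)$ be the number of jobs at station $j$ and $R_{e,j}(t)$ the time until its next external arrival. Let $R_{s,j}(t)$ be the residual service time, or the next service time if the station is empty. Then $X(t)=(Z(t),R_e(t),R_s(t))$ is a right-continuous Markov process. When it starts from $X(0)$, we put $T_{e,j}(1)=\alpha_jR_{e,j}(0)$ and $T_{s,j}(1)=\mu_jR_{s,j}(0)$. All other terms of the $3J$ sequences keep their laws and are independent of $X(0)$.

\paragraph{Traffic equation.} Let $\lambda=\sR^{-1}\alpha$. We discard stations that receive no traffic, so $\lambda>0$. Put $\rho_j=\lambda_j/\mu_j$ and $\delta_j=\mu_j-\lambda_j$. Only the service rate vector $\mu>\lambda$ varies in our limit statements.

\begin{assumption}[Stability]\label{as:stable}
For each $\mu$ under consideration, $X$ has a stationary distribution.
\end{assumption}

This assumption is in force throughout. It holds, for example, when the interarrival times are unbounded and spread out \citep{Dai}. Uniqueness is not needed. We always start $X$ from a stationary distribution and write $Z=Z(0)$.

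\paragraph{Multi-scale heavy traffic.} Some results concern a family $\mu^{(r)}$, $r\in(0,1)$. We usually omit the superscript.

\begin{assumption}[Multi-scale heavy traffic]\label{as:multi}
As $r\to0$, $\delta_1\to0$ and $\delta_{j+1}/\delta_j\to0$ for $1\le j<J$.
\end{assumption}

The setting of \citet{GCD} is $\delta_j=r^j$. As in that paper, let $w_{jk}$ be the probability that a job finishing service at $j$ next enters $\{k,\dots,J\}$ at $k$, before leaving the network. For fixed $k$, put $u=(w_{1k},\dots,w_{k-1,k},1,0,\dots,0)'$. Then
\begin{equation}\label{eq:w}
w_{jk}=\sum_{i}P_{ji}u_i\quad(j\in\J),\qquad w_{kk}<1 .
\end{equation}
The lighter and heavier stations that feed $k$ are
\[
\U_k=\{k\}\cup\{j<k:w_{jk}>0\},\qquad \HH_k=\{j>k:w_{jk}>0\}.
\]

\subsection{Main Results: Sharp Steady-State Moment Bounds}

Let $\J_k$ consist of $k$ and all stations from which $k$ can be reached. Let $N$ be $J$ plus the number of positive entries of $\alpha$ and $P$, and let $m_*=\max_j(\sR^{-1}\lambda)_j/\lambda_j\ge1$.

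\begin{theorem}\label{thm:uniform}
Let $p\ge1$ be real and $k\in\J$. The bound \eqref{eq:result} holds if and only if
\begin{equation}\label{eq:cond1}
\E[T_{s,j}^{p+1}]<\infty\quad\text{and}\quad\E[T_{e,j}^{2}]<\infty\qquad\text{for all }j\in\J_k .
\end{equation}
Under \eqref{eq:cond1}, the family $\{((1-\rho_k)Z_k)^p:\mu>\lambda\}$ is uniformly integrable, and
\begin{equation}\label{eq:kingman}
\E[Z_k]\le\frac{3m_*}{1-\rho_k}\Big(2N+\sum_{j\in\J_k}\big(2c_{e,j}^2+3c_{s,j}^2\big)\Big)\qquad\text{for all }\mu>\lambda .
\end{equation}
If, in addition, each $T_{s,j}$ with $j\in\J_k$ has a finite exponential moment, then $\sup_{\mu>\lambda}\E[e^{\theta(1-\rho_k)Z_k}]<\infty$ for some $\theta>0$.
\end{theorem}

When $\delta_j=r^j$, this bounds $\E[(r^kZ_k)^p]$ for every station and all $r\in(0,1)$. The next theorem gives the exact condition for small $r$.

\begin{theorem}\label{thm:multi}
Let Assumption~\ref{as:multi} hold, let $p\ge1$ be real and let $k\in\J$. Consider the condition
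\begin{equation}\label{eq:cond2}
\E[T_{s,j}^{p+1}]+\E[T_{e,j}^{2}]<\infty\ \text{ for }j\in\U_k,\qquad \E[T_{s,j}^2]<\infty\ \text{ for }j\in\HH_k .
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{eq:cond2} holds, then $\{(\delta_kZ_k)^p:r<r_0\}$ is uniformly integrable for some $r_0>0$. In particular, $\sup_{r<r_0}\E[(\delta_kZ_k)^p]<\infty$.
\item[(b)] If \eqref{eq:cond2} fails, then $\E[(\delta_kZ_k)^p]\to\infty$ as $r\to0$.
\end{enumerate}
\end{theorem}

The hypotheses of Theorem~1 of \citet{GCD} imply \eqref{eq:cond2} with $p=M$. Their Theorem~2 derives a moment of order $M+\varepsilon/(M+\varepsilon)$ from $M+1+\varepsilon$ moments, whereas Theorem~\ref{thm:multi} gives order $M+\varepsilon$. Orders $p<1$ are bounded whenever the first moment is, but we do not claim necessity in that range.

We now identify the limit. Suppose that $\J$ is partitioned into blocks $\B_1,\dots,\B_d$ and that there are scales $\gamma_\ell=\gamma_\ell^{(r)}>0$ with
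\begin{equation}\label{eq:blocks}
\gamma_1\to0,\qquad\gamma_{\ell+1}/\gamma_\ell\to0,\qquad\delta_j/\gamma_\ell\to\beta_j\in(0,\infty)\ \text{ for }j\in\B_\ell .
\end{equation}
Every sequence with $\delta\to0$ has a subsequence of this form. Define
\[
\Gamma=\operatorname{diag}(\alpha_jc_{e,j}^2)+\sum_j\lambda_j\operatorname{Cov}(\phi_j)+\sR\operatorname{diag}(\lambda_jc_{s,j}^2)\sR' .
\]
For $\B=\B_\ell$, let $\LL$ be the union of the earlier blocks and $\HH$ the union of the later ones. With columns ordered as $\LL,\B,\HH$, put
\[
\Pi_\ell=\big[-\sR_{\B\LL}\sR_{\LL\LL}^{-1},\ I,\ 0\big],\qquad \sR_\ell=\sR_{\B\B}-\sR_{\B\LL}\sR_{\LL\LL}^{-1}\sR_{\LL\B}.
\]
Let $\pi_\ell$ be the stationary distribution of the SRBM with covariance matrix $\Pi_\ell\Gamma\Pi_\ell'$, drift $-\sR_\ell\beta_{\B}$ and reflection matrix $\sR_\ell$; see Section~\ref{sec:limit}.

\begin{theorem}\label{thm:limit}
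If all interarrival and service times have finite second moments and \eqref{eq:blocks} holds, then
\[
(\gamma_1Z_{\B_1},\dots,\gamma_dZ_{\B_d})\Rightarrow\pi_1\otimes\dots\otimes\pi_d\qquad\text{as }r\to0 .
\]
\end{theorem}

The case $d=1$ is the limit of \citet{GZ} and \citet{BL}. For singleton blocks with $\gamma_k=\delta_k$, we have $\Pi_k=u'$ and $\sR_k=1-w_{kk}$. The stationary law of a one-dimensional SRBM is exponential, so Theorems~\ref{thm:multi} and~\ref{thm:limit} give the following.

\begin{corollary}
Under Assumption~\ref{as:multi} and finite second moments, $(\delta_1Z_1,\dots,\delta_JZ_J)$ converges in distribution to a vector of independent exponential random variables. The $k$th has mean $u'\Gamma u/(2(1-w_{kk}))$, and is zero if this mean is zero. For $p\ge1$, $\E[(\delta_kZ_k)^p]$ converges to the $p$th moment of the limit if \eqref{eq:cond2} holds, and to infinity otherwise.
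\end{corollary}

For Jackson networks, $(1-\rho_k)\E[Z_k]\le1$ regardless of $J$. No dimension-free bound of this kind holds for GJNs.

\begin{proposition}\label{prop:dim}
There is $c>0$ such that, for every large $J$, some tandem network with $J$ stations and Poisson arrivals has $c_{s,j}^2\le64$ and $\rho_j\le1/2$ for all $j$, and $\E[Z_J]\ge cJ$.
\end{proposition}

For tandem networks, the constant in \eqref{eq:kingman} is of order $J^2$. We do not determine the optimal dependence on $J$.

\section{Sketch of Proof}\label{sec:sketch}

\subsection{Network Equations and Time Averages}

Let $E_j$ count the external arrivals to $j$, and let $S_j$ be the renewal process of its service times. Let $B_j(t)$ be its busy time and $Y_j(t)=\mu_j(t-B_j(t))$ its unused capacity. Departures, routed jobs and total arrivals are counted by
\[
D_j(t)=S_j(B_j(t)),\qquad D_{ji}(t)=\sum_{n\le D_j(t)}\phi_{ji}(n),\qquad A_i=Z_i(0)+E_i+\sum_jD_{ji}.
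\]
Thus $Z_i=A_i-D_i$. With $\Phi_j(n)=\sum_{l\le n}(\phi_j(l)-\E\phi_j)$, this becomes
\begin{align}
Z(t)&=Z(0)+\xi(t)+\sR\,(Y(t)-\delta t),\label{eq:dyn}\\
\xi(t)&=E(t)-\alpha t+\sum_j\Phi_j(D_j(t))-\sR\,\big(S_j(B_j(t))-\mu_jB_j(t)\big)_{j\in\J}.\notag
\end{align}

\begin{lemma}\label{lem:stat}
\begin{enumerate}
\item[(a)] If $h\ge0$ and $\limsup_{t\to\infty}t^{-1}\int_0^th(X(s))\,ds\le a$ almost surely, where $a$ is a constant, then $\E[h(X(0))]\le a$.
\item[(b)] $\E[Y_j(t)]=\delta_jt$.
\item[(c)] For $x\ge0$, $\PP(T_{e,j}(1)>x)\le\E(T_{e,j}-x)^+$ and $\PP(T_{s,j}(1)>x)\le\E(T_{s,j}-x)^++\PP(T_{s,j}>x)$. In particular, $T_{e,j}(1)$ and $T_{s,j}(1)$ are tight, uniformly in $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the reverse Fatou lemma to $h\wedge K$ and let $K\to\infty$.

For (b), the strong law gives $\xi(t)/t\to0$, and stationarity gives $Z(t)/t\to0$ in probability. By \eqref{eq:dyn}, the bounded vector $Y(t)/t$ tends to $\delta$ in probability. Its mean does not depend on $t$, so it equals $\delta$.

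For (c), the $n$th service contributes $(T_{s,j}(n)-x)^+/\mu_j$ to the busy time during which $\mu_jR_{s,j}>x$. At most $\mu_jt+o(t)$ services start by time $t$, so (a) gives $\PP(Z_j>0,\,T_{s,j}(1)>x)\le\E(T_{s,j}-x)^+$. The same argument applies to arrivals. For $n\ge2$, the idle period before the $n$th service is independent of $T_{s,j}(n)$. Hence the expected idle time in $[0,t]$ with $\mu_jR_{s,j}>x$ is at most $t\,\PP(T_{s,j}>x)+o(t)$.
\end{proof}

\subsection{Sketch of Proof and Comparison Queues}

For $0<\eta\le1/(6m_*)$, define reference rates $\nu=\lambda+6\eta\,\sR^{-1}\lambda$. They satisfy
\begin{equation}\label{eq:nu}
(1+6\eta)\lambda\le\nu\le(1+6\eta m_*)\lambda\le2\lambda,\qquad \alpha_i+\sum_j\nu_jP_{ji}=\nu_i-6\eta\lambda_i .
\end{equation}
For a nonempty $\K\subset\J$, let $\partial\K=\{j\notin\K:P_{ji}>0\text{ for some }i\in\K\}$. We call $\K$ \emph{$\eta$-admissible} if $\mu_i\ge\nu_i$ on $\K$ and $\mu_j\le\nu_j$ on $\partial\K$.

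Let $M[\zeta]$ denote the all-time maximum of a random walk that starts at zero and has steps distributed as $\zeta$. With $\K$ we associate the following maxima, for $i\in\K$:
\begin{equation}\label{eq:maxima}
\begin{aligned}
M_i&=M[(1-\eta)T_{s,i}-1],\\
M_{0i}&=M[1-(1+\eta)T_{e,i}]&&\text{if }\alpha_i>0,\\
M_{ji}&=M[\phi_{ji}-(1+\eta)P_{ji}T_{s,j}]&&\text{if }P_{ji}>0 .
\end{aligned}
\end{equation}
Their number $n_\K$ is at most $N$. All upper bounds follow from the next inequality, which needs only first moments.

\begin{proposition}\label{prop:comp}
Let $\K$ be $\eta$-admissible, and let $f$ be nondecreasing and convex on $[0,\infty)$ with $f(0)=0$. Then
\[
\E f\Big(\sum_{i\in\K}Z_i\Big)\le\frac1{n_\K}\sum_M\E f\big(n_\K(M+2)\big),
\]
where the sum is over the maxima in \eqref{eq:maxima}.
\end{proposition}

\paragraph{Upper bounds.} We take $\eta$ proportional to $1-\rho_k$ and choose an admissible set containing $k$. Each maximum in \eqref{eq:maxima} is then of order $1/\eta$. The walks defining $M_{0i}$ and $M_{ji}$ have steps bounded above, so two moments give them exponential tails on this scale. Only $M_i$, for $i\in\K$, needs $p+1$ moments.

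\paragraph{Lower bounds.} Condition \eqref{eq:cond2} can fail in two ways. First, one long service at a lighter station creates a backlog that is later transferred to $k$.

\begin{proposition}\label{prop:jump}
Fix $\mu$ and $p>0$, and let $j=i_0,\dots,i_m=k$ be distinct stations. Suppose that either $m=0$ or
\[
p_*\min_{q<m}\delta_{i_q}>\delta_k,\qquad\text{where }p_*=\prod_{q<m}P_{i_qi_{q+1}} .
\]
If $\E[T_{s,j}^{p+1}]=\infty$, then $\E[Z_k^p]=\infty$.
\end{proposition}

Second, an input with infinite variance changes the scale of $Z_k$.

\begin{proposition}\label{prop:var}
Let Assumption~\ref{as:multi} hold, and let $\E[T_{s,j}^2]<\infty$ for $j\in\U_k$. Suppose that some $T_{e,j}$ with $j\in\U_k$, or some $T_{s,j}$ with $j\in\HH_k$, has infinite variance. Then there are $y_r$ with $\delta_ky_r\to\infty$ and $\liminf_{r\to0}\PP(Z_k\ge y_r)>0$.
\end{proposition}

\paragraph{Product-form limit.} Theorem~\ref{thm:uniform} gives tightness. On the time scale $\gamma_\ell^{-2}$, the lighter blocks are negligible, block $\ell$ moves as an SRBM, and the heavier blocks are constant on their own spatial scales. Stationarity then forces block $\ell$ to have law $\pi_\ell$, independently of the heavier blocks.

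\section{Proof Details}\label{sec:proof}

\subsection{Proof of Proposition~\ref{prop:comp}}

For a right-continuous counting function $F$ with $F(0-)=0$ and a rate $c>0$, define the backlog
\[
b[F,c](t)=\sup_{0\le s\le t}\{F(t)-F(s-)-c(t-s)\}.
\]
This is the content of a buffer fed by $F$ and drained at rate $c$. The definition gives
\begin{align}
b[F_1+F_2,c_1+c_2]&\le b[F_1,c_1]+b[F_2,c_2],\label{eq:b1}\\
b[F,c]&\le F-\tilde F+b[\tilde F,c]\qquad\text{if }\tilde F\le F.\label{eq:b2}
\end{align}
Let $t_1\le t_2\le\cdots$ be the epochs of $F$. Let $F^c$ count the delayed epochs $t_n^c=\max_{m\le n}\{t_m+(n-m)/c\}$, which are at least $1/c$ apart. Then
\begin{equation}\label{eq:b3}
0\le F-F^c\le b[F,c].
\end{equation}
Indeed, if $n=F^c(t)+1\le F(t)$, some $m\le n$ has $c(t-t_m)<n-m$. Taking $s=t_m$ gives $b[F,c](t)\ge F(t)-(m-1)-(n-m)=F(t)-F^c(t)$.

In the next lemma, the epochs $t_n$ may depend on the i.i.d.\ sequences in any way.

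\begin{lemma}\label{lem:single}
Let $f$ be as in Proposition~\ref{prop:comp}.
\begin{enumerate}
\item[(a)] Let $(\phi_n)$ and $(\tau_n)$ be independent i.i.d.\ sequences with $\phi_n\in\{0,1\}$, $\tau_n>0$ and $\E\phi<\E\tau<\infty$. Suppose $t_1\ge0$ and $c(t_n-t_{n-1})\ge\tau_n$ for $n\ge2$. Put $F(t)=\sum_{n:t_n\le t}\phi_n$. Then, almost surely,
\[
\limsup_{t\to\infty}\frac1t\int_0^tf(b[F,c](s))\,ds\le\E f(M[\phi-\tau]+1).
\]
\item[(b)] Let $V(t)$ be the number of jobs in an FCFS queue whose arrival epochs $t_n\ge0$ are at least $1/c$ apart. Suppose the first service time is finite and, for $n\ge2$, the $n$th is at most $\sigma_n/c$, where the $\sigma_n$ are i.i.d.\ with mean less than one. Then, almost surely,
\[
\limsup_{t\to\infty}\frac1t\int_0^tf(V(s))\,ds\le\E f(M[\sigma-1]+2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the i.i.d.\ sequences to all integer indices.

(a) Let $W_n=(W_{n-1}+\phi_{n-1}-\tau_n)^+$ be the stationary Lindley sequence. Then $W_n$ has the law of $M[\phi-\tau]$ and is independent of $\phi_n$. The process $Q=b[F,c]$ jumps by $\phi_n$ at $t_n$ and decreases at rate $c$ while positive. By induction, $Q(t_n-)\le W_n$. The nonnegative process $\int_0^{Q(t)}f(x)\,dx$ starts from zero, decreases at rate $cf(Q(t))$, and jumps at $t_n$ by at most $\phi_nf(W_n+1)$. Hence
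\[
c\int_0^tf(Q(s))\,ds\le\sum_{n:t_n\le t}\phi_nf(W_n+1).
\]
The sum has at most $ct/\E\tau+o(t)$ terms. The ergodic theorem and $\E\phi<\E\tau$ give the claim.

(b) Let $d_n$ be the departure epochs and $W_{n+1}=(W_n+\sigma_n-1)^+$ the stationary Lindley sequence. The waiting times $w_n$ satisfy $cw_{n+1}\le(cw_n+\sigma_n-1)^+$ for $n\ge2$. Therefore $cw_n\le\max\{W_n,\ cw_2+\sum_{l=2}^{n-1}(\sigma_l-1)\}$, and the second entry tends to $-\infty$. So $c(d_n-t_n)\le W_n+\sigma_n\le W_{n+1}+1$ for all large $n$.

For an integer $x\ge0$, we have $(V(s)-x)^+=\#\{n:t_{n+x}\le s<d_n\}$. The spacing of the arrivals gives
\[
c\int_0^t(V(s)-x)^+ds\le\sum_{n\le ct+1}\big(c(d_n-t_n)-x\big)^+ .
\]
The linear interpolation $\bar f$ of $f$ at the integers is a nonnegative combination of the functions $(\cdot-x)^+$, and $\bar f(y)\le f(y+1)$. Thus $c\int_0^tf(V(s))\,ds\le\sum_{n\le ct+1}f(W_{n+1}+2)+O(1)$, and the ergodic theorem applies.
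\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Assign rates to the streams entering station $i$:
\[
\nu_{0i}=(1+2\eta)\alpha_i,\qquad\nu_{ji}=(\nu_j+2\eta\lambda_j)P_{ji},\qquad\hat\nu_i=2\eta\lambda_i+\nu_{0i}+\sum_j\nu_{ji}.
\]
By \eqref{eq:nu} and the traffic equation,
\begin{equation}\label{eq:rates}
\hat\nu_i=\nu_i-2\eta\lambda_i\le(1-\eta)\nu_i,\qquad\nu_{ji}\ge(1+\eta)\nu_jP_{ji}.
\end{equation}

For $i\in\K$, construct a copy of station $i$ with the delayed arrival process $A_i^{\hat\nu_i}$ and service times $T_{s,i}(n)/\nu_i$. The copy does not affect the network. Let $V_i$ be its queue length and $\tilde D_i$ its departure process. The FCFS recursion $d_n=\max(d_{n-1},t_n)+(\text{$n$th service time})$ is monotone and $\nu_i\le\mu_i$, so $\tilde D_i\le D_i$. For $j\in\partial\K$, put $\tilde D_j=D_j$. In both cases, the $(n-1)$th and $n$th epochs of $\tilde D_j$ are at least $T_{s,j}(n)/\nu_j$ apart. Define
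\[
\tilde D_{ji}(t)=\sum_{n\le\tilde D_j(t)}\phi_{ji}(n),\qquad Q_{ji}=b[\tilde D_{ji},\nu_{ji}],\qquad Q_{0i}=b[E_i,\nu_{0i}],
\]
omitting streams of rate zero.

Regard the $Z_i(0)$ initial jobs as one more stream, with rate $2\eta\lambda_i$. Its backlog $(Z_i(0)-2\eta\lambda_it)^+$ vanishes after a finite time $t_0$, for all $i$. For $t\ge t_0$ and $i\in\K$, \eqref{eq:b3}, \eqref{eq:b1} and \eqref{eq:b2} give
\[
A_i-\tilde D_i\le V_i+b[A_i,\hat\nu_i]\le V_i+Q_{0i}+\sum_jQ_{ji}+\sum_{j\in\K}(D_{ji}-\tilde D_{ji}).
\]
Each job is routed to at most one station, so $\sum_{i\in\K}(D_{ji}-\tilde D_{ji})\le D_j-\tilde D_j$. We sum over $i\in\K$ and subtract the finite quantity $\sum_{j\in\K}(D_j-\tilde D_j)$ from both sides. This yields
\begin{equation}\label{eq:path}
\sum_{i\in\K}Z_i(t)\le\sum_{i\in\K}\Big(V_i(t)+Q_{0i}(t)+\sum_jQ_{ji}(t)\Big),\qquad t\ge t_0 .
\end{equation}

The right side has $n_\K$ terms. By \eqref{eq:rates}, Lemma~\ref{lem:single}(b) applies to $V_i$ with $\sigma_n=(1-\eta)T_{s,i}(n)$. Part (a) applies to $Q_{ji}$ with $\tau_n=(1+\eta)P_{ji}T_{s,j}(n)$, and to $Q_{0i}$ with $\phi_n=1$ and $\tau_n=(1+\eta)T_{e,i}(n)$. Now use $f(\sum_ax_a)\le n_\K^{-1}\sum_af(n_\K x_a)$, take time averages, and apply Lemma~\ref{lem:stat}(a).
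\end{proof}

\subsection{Proof of the Upper Bounds}\label{sec:upper}

For a positive random variable $T$ with mean one, put
\[
g_T(\theta)=\E[e^{-\theta T}-1+\theta T]=\theta^2\,\E\int_0^T(T-s)e^{-\theta s}ds,\qquad\theta\ge0 .
\]
This function is convex and increasing, and $g_T(\theta)/\theta\to0$ as $\theta\downarrow0$. The ratio $g_T(\theta)/\theta^2$ is nonincreasing, with limit $\E[T^2]/2\le\infty$ at zero. In particular, $g_T(L\theta)\le L^2g_T(\theta)$ for $L\ge1$.

\begin{lemma}\label{lem:walk}
Let $0<\eta<1$.
\begin{enumerate}
\item[(a)] Let $\phi$ be Bernoulli with mean $q>0$, independent of $T$, and let $M=M[\phi-(1+\eta)qT]$. If $\theta>0$ and $\theta+4g_T(\theta)/\theta\le\eta$, then $\PP(M>x)\le e^{-\theta x}$. When $\E[T^2]<\infty$, one may take $\theta=\eta/(1+2\E[T^2])$.
\item[(b)] Let $M=M[(1-\eta)T-1]$. If $p\ge1$ and $\E[T^{p+1}]<\infty$, then $\{(\eta M)^p:0<\eta<1\}$ is uniformly integrable. If $T$ has a finite exponential moment, then $\PP(M>x)\le e^{-c\eta x}$ for a constant $c>0$.
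\end{enumerate}
\end{lemma}

\begin{proof}
If $\E[e^{\theta\zeta}]\le1$, the maximal inequality for supermartingales gives $\PP(M[\zeta]>x)\le e^{-\theta x}$.

(a) Since $\theta\le1$, we have $\log\E[e^{\theta\phi}]\le q(\theta+\theta^2)$. For $s=(1+\eta)q\theta$, we have $\log\E[e^{-sT}]\le-s+g_T(s)$ and $g_T(s)\le q\,g_T(2\theta)\le4q\,g_T(\theta)$. The sum of the two logarithms is at most $q(\theta^2-\eta\theta+4g_T(\theta))\le0$.

(b) With an exponential moment, $\log\E[e^{\theta((1-\eta)T-1)}]\le-\eta\theta+C\theta^2$ for small $\theta$. This proves the last claim.

For the first claim we use the argument of \citet{HJ}. Let $\Sigma_n=\sum_{l\le n}(T_l-1)$ for i.i.d.\ copies $T_l$ of $T$, and fix an integer $m>p$. Consider the successive epochs at which $\Sigma$ has gained more than $y/(2m)$ since the previous such epoch. If no $T_l$ exceeds $y/(2m)$, each gain is at most $y/m$, so $\Sigma$ cannot exceed $y$ before the $m$th epoch. The strong Markov property and Kolmogorov's inequality give
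\[
\PP\Big(\max_{n\le2y/\eta}\Sigma_n>y\Big)\le\frac{2y}\eta\,\PP\Big(T>\frac y{2m}\Big)+\Big(\frac{8m^2\Var T}{\eta y}\Big)^m .
\]
If $M>x$, then $\Sigma_n>x+\eta n$ for some $n$. The event on the left then occurs for some $y=2^lx$, $l\ge0$. Summing over $l$,
\[
\PP(M>x)\le C\eta^{-1}\E[T;\,T>x/(2m)]+C(\eta x)^{-m},
\]
where $C$ does not depend on $\eta$ or $x$. Hence
\[
\int_K^\infty z^{p-1}\PP(\eta M>z)\,dz\le C'\eta^{p-1}\E[T^{p+1};\,T>K/(2m)]+C'K^{p-m}.
\]
The right side tends to zero as $K\to\infty$, uniformly in $\eta$.
\end{proof}

We also use the bound of \citet{King}: $\E M[\zeta]\le\Var\zeta/(2|\E\zeta|)$ whenever $\E\zeta<0$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:uniform}]
Take $\eta=(1-\rho_k)/(6m_*)$ and $\K=\{j\in\J_k:\mu_j\ge\nu_j\}$. By \eqref{eq:nu}, $\nu_k\le(2-\rho_k)\lambda_k\le\mu_k$, so $k\in\K$. Since $\partial\K\subset\J_k\setminus\K$, the set $\K$ is $\eta$-admissible, and \eqref{eq:maxima} involves only stations in $\J_k$.

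Apply Proposition~\ref{prop:comp} with $f(x)=((\eta x)^p-K)^+$. By Lemma~\ref{lem:walk}, the resulting bound tends to zero as $K\to\infty$, uniformly in $\mu$. This proves uniform integrability and \eqref{eq:result}. The choice $f(x)=e^{\theta\eta x}-1$, with $\theta$ small, gives the exponential bound.

Finally, take $f(x)=x$. Since $\eta\le1/6$, we have $4\eta\le1$ and $(1+\eta)^2\le2$. Kingman's bound gives
\[
2\eta\,\E[M_i+2]\le1+c_{s,i}^2,\quad2\eta\,\E[M_{0i}+2]\le1+2c_{e,i}^2,\quad2\eta\,\E[M_{ji}+2]\le2+2P_{ji}c_{s,j}^2 .
\]
Summing these inequalities proves \eqref{eq:kingman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}(a)]
For $i\le k$, put $\eta_i=\delta_i/(6m_*\max_j\lambda_j)$. We claim that, for small $r$,
\begin{equation}\label{eq:adm}
\K=\U_k\cap\{1,\dots,i\}\text{ is $\eta_i$-admissible if nonempty, and }\partial\K\subset\U_k\cup\HH_k .
\end{equation}
The inclusion follows from \eqref{eq:w}, and it shows that $j>i$ for all $j\in\partial\K$. By \eqref{eq:nu}, $6\eta_i\lambda_j\le\nu_j-\lambda_j\le\delta_i$. For small $r$, Assumption~\ref{as:multi} gives $\delta_j\ge\delta_i$ when $j\le i$, and $\delta_j\le6\eta_i\lambda_j$ when $j>i$. This proves \eqref{eq:adm}.

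Now take $i=k$. Condition \eqref{eq:cond2} supplies the moments that Lemma~\ref{lem:walk} requires for each maximum in \eqref{eq:maxima}. Proposition~\ref{prop:comp} with $f(x)=((\eta_kx)^p-K)^+$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:jump}}

\paragraph{One long service.} Let $y\to\infty$. Consider the centered partial sums of all $3J$ primitive sequences, with at most $y/\epsilon_y$ terms. By the strong law, we can choose $\epsilon_y\to0$ so slowly that, with probability tending to one, all these sums are at most $\epsilon_yy$ in absolute value.

For $2\le n\le y$, let $G_n$ be the event that they are all at most $3\epsilon_yy$ in absolute value after $T_{s,j}(n)$ is replaced by $1$. This event contains the previous one and is independent of $T_{s,j}(n)$. For large $y$, the events $G_n\cap\{y\le T_{s,j}(n)<2y\}$ are disjoint, because all other terms of that sequence with index at most $y$ are $o(y)$ on $G_n$. Their union $G$ therefore satisfies
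\begin{equation}\label{eq:G}
\PP(G)\ge\tfrac y4\,\PP(y\le T_{s,j}<2y).
\end{equation}

We work on $G$ and call the exceptional service \emph{long}. All $o(y)$ terms below are uniform on $G$. For $0\le s\le t\le t_*=8y/\lambda_j$,
\[
E_i(s,t]=\alpha_i(t-s)+o(y),\quad D_{li}(s,t]=P_{li}D_l(s,t]+o(y),\quad D_i(s,t]\le\mu_i(t-s)+o(y).
\]
The last relation is an equality if station $i$ is busy throughout $(s,t)$ and is not performing the long service there.

\paragraph{A lower bound on flows.} Let $[s,t]\subset[0,t_*]$ and let $x\ge0$ be a fixed vector. Suppose that each station $i$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $x_i\le\mu_i$, $x_i\le\alpha_i+\sum_lx_lP_{li}$, and $i$ is not performing the long service in $(s,t)$;
\item[(ii)] $D_i(s,t']\ge x_i(t'-s)-o(y)$ for all $t'\in[s,t]$.
\end{enumerate}
We claim that (ii) then holds at every station. Put $d_i=\sup_{s\le t'\le t}\{x_i(t'-s)-D_i(s,t']\}\ge0$. Let $i$ satisfy (i). Let $s'$ be the supremum of the times in $[s,t']$ at which $i$ is empty, with $s'=s$ if there are none. At most $J+1$ jobs arrive at one instant, so
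\[
D_i(s,s']\ge A_i(s,s']-(J+1)\ge x_i(s'-s)-\sum_lP_{li}d_l-o(y).
\]
Also $D_i(s',t']\ge x_i(t'-s')-o(y)$. Hence $d_i\le(P'd)_i+o(y)$, and this holds trivially under (ii) as well. Multiplying by $\sR^{-1}\ge0$ gives $d=o(y)$, as claimed.

\paragraph{The backlog reaches station $k$.} Let the long service occupy $[\sigma,\tau]$. We apply the claim three times.

First, take $x=\lambda$ on $[0,\sigma\wedge t_*]$. Since $D_j\le y$ there, we get $\sigma\le2y/\lambda_j$. Thus $\tau\le4y/\lambda_j$.

Second, on $[\sigma,\tau]$, take $x_j=0$ and let $x_i=\alpha_i+\sum_lx_lP_{li}$ for $i\ne j$. Then $0\le x\le\lambda$. The number $a=\alpha_j+\sum_lx_lP_{lj}$ is the rate of first visits to $j$, so $0<a\le\lambda_j$. We obtain $Z_j(\tau)\ge ay/\mu_j-o(y)$. With $c=a/(4\mu_j^2)$, it follows that $Z_j\ge ay/(2\mu_j)-o(y)$ throughout $[\tau,\tau+2cy]\subset[0,t_*]$.

Third, suppose $m\ge1$ and put $\delta_*=\min_{q<m}\delta_{i_q}$. On $[\tau,\tau+2cy]$, take
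\[
x_{i_q}=\lambda_{i_q}+\delta_*\prod_{q'<q}P_{i_{q'}i_{q'+1}}\quad(q<m),\qquad x_i=\lambda_i\quad\text{at all other stations}.
\]
Station $j$ is busy and so satisfies (ii). All other stations satisfy (i). Hence $A_k(\tau,t]\ge(\lambda_k+p_*\delta_*)(t-\tau)-o(y)$, and $Z_k(t)\ge(p_*\delta_*-\delta_k)(t-\tau)-o(y)$.

For every $m\ge0$, there is thus $c'>0$ such that $Z_k\ge c'y$ on $[\tau+cy,\tau+2cy]$ when $y$ is large. Stationarity gives $t_*\PP(Z_k\ge c'y)\ge cy\,\PP(G)$. Taking $y=2^l$ and using \eqref{eq:G}, we find constants $c_1,c_2>0$ and $l_0$ with
\[
\E[Z_k^p]\ge c_1\sum_{l\ge l_0}2^{lp}\,\PP(Z_k\ge c'2^l)\ge c_2\sum_{l\ge l_0}2^{l(p+1)}\,\PP(2^l\le T_{s,j}<2^{l+1})=\infty .\tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prop:var} and the Lower Bounds}

A \emph{source} $a$ has a counting process $F_a$, unitized times $T_a$, a rate $\kappa_a>0$ and a weight $v_a>0$. These quadruples are
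\[
(E_i,T_{e,i},\alpha_i,u_i)\ \text{ for }i\in\U_k\text{ with }\alpha_i>0,\qquad(D_h,T_{s,h},\lambda_h,w_{hk})\ \text{ for }h\in\HH_k .
\]
Write $g_a=g_{T_a}$ and $g=\sum_ag_a$. By hypothesis, $g(\theta)/\theta^2\to\infty$ as $\theta\downarrow0$. Fix $K$ so large that $K\min_a(v_a\kappa_a)-2\sum_av_a\ge3$. For small $r$, define $\theta>0$ and $t$ by
\[
g(\theta)/\theta=K\delta_k,\qquad t=1/(\theta\delta_k).
\]
As $r\to0$, we have $\theta\to0$, $tg(\theta)=K$, and $\theta^2t=\theta/\delta_k=K\theta^2/g(\theta)\to0$. We prove the proposition with $y_r=1/\theta$.

\paragraph{The lighter stations are negligible.} Suppose $\K=\U_k\setminus\{k\}$ is nonempty. By \eqref{eq:adm}, it is admissible for $\eta=\eta_{k-1}$, and $\eta/\delta_k\to\infty$. Every time $T$ appearing in \eqref{eq:maxima} belongs to a source or has finite variance, so $g_T(\theta)/\theta=O(\delta_k)$. For each fixed $L\ge1$, the condition of Lemma~\ref{lem:walk}(a) therefore holds with $L\theta$ in place of $\theta$ when $r$ is small. It follows that $\theta\,\E M_{0i}$ and $\theta\,\E M_{ji}$ tend to zero. Kingman's bound gives $\theta\,\E M_i=O(\theta/\eta)\to0$. By Proposition~\ref{prop:comp},
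\begin{equation}\label{eq:light}
\theta\,\E[u'Z-Z_k]\to0 .
\end{equation}

\paragraph{The weighted queue length is large.} By \eqref{eq:w},
\[
u'Z(t)=u'Z(0)+\sum_av_aF_a(t)-(1-w_{kk})D_k(t)+\sum_ju'\Phi_j(D_j(t)).
\]
The traffic equation gives $\sum_av_a\kappa_a=(1-w_{kk})\lambda_k$. Since $D_j(t)\le S_j(t)=O_{\PP}(t)$, Kolmogorov's inequality shows that the last sum is $O_\PP(\sqrt t)$. Since $T_{s,k}$ has finite variance, $D_k(t)\le S_k(t)\le\mu_kt+O_\PP(\sqrt t)$. Using $\theta\delta_kt=1$ and $\theta\sqrt t\to0$, we obtain
\begin{equation}\label{eq:lower}
\theta\,u'Z(t)\ge\sum_av_a\,\theta\,(F_a(t)-\kappa_at)-1-o_\PP(1).
\end{equation}

Define
\[
x_a=K\kappa_a\frac{g_a(\theta)}{g(\theta)}-2,\qquad n_a=\lfloor\kappa_at+x_a/\theta\rfloor,\qquad\Sigma_a=\sum_{l=2}^{n_a+1}T_a(l),\qquad\Lambda_a=e^{\theta(n_a-\Sigma_a)}.
\]
Then $\sum_av_ax_a\ge3$ and $n_a\sim\kappa_at$. We have $\E\Lambda_a\ge1$ by Jensen's inequality, and
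\begin{align*}
\log\E\Lambda_a&=n_a\big(\theta+\log(1-\theta+g_a(\theta))\big)=n_a\big(g_a(\theta)+O(\theta^2)\big)=x_a+2+o(1),\\
\log\E\Lambda_a^2&\le n_ag_a(2\theta)\le4K\kappa_a+o(1).
\end{align*}
The Paley--Zygmund inequality gives $\PP(\Lambda_a\ge\E\Lambda_a/2)\ge e^{-4K\kappa_a}/5$ for small $r$. On this event, $\theta(n_a-\Sigma_a)\ge x_a+1$, so $\Sigma_a\le\kappa_at-1/\theta$. The $\Sigma_a$ are independent. These inequalities therefore hold for all sources at once with probability bounded away from zero.

By Lemma~\ref{lem:stat}, $\theta T_a(1)\to0$ in probability, and $\theta\,\E Y_h(t)=\delta_h/\delta_k\to0$ for $h\in\HH_k$. Also $\mu_hB_h(t)\ge\lambda_ht-Y_h(t)$. Outside an event of vanishing probability, $\Sigma_a\le\kappa_at-1/\theta$ thus implies $F_a(t)\ge n_a+1\ge\kappa_at+x_a/\theta$. By \eqref{eq:lower}, $\liminf\PP(\theta u'Z(t)\ge3/2)>0$. Stationarity and \eqref{eq:light} give $\liminf\PP(\theta Z_k\ge1)>0$. This proves Proposition~\ref{prop:var}. \qed

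\begin{proof}[Proof of Theorem~\ref{thm:multi}(b) and of necessity in Theorem~\ref{thm:uniform}]
Suppose first that $\E[T_{s,j}^{p+1}]=\infty$ for some $j\in\U_k$. There is a path of distinct stations from $j$ to $k$ on which all stations before $k$ have index less than $k$. For small $r$, Proposition~\ref{prop:jump} applies and gives $\E[Z_k^p]=\infty$. If \eqref{eq:cond2} fails in any other way, then Proposition~\ref{prop:var} applies, because $p\ge1$. This proves Theorem~\ref{thm:multi}(b).

For Theorem~\ref{thm:uniform}, relabel the stations so that $k=J$ and take $\delta_j=r^j$. Then $\U_k=\J_k$ and $\HH_k$ is empty, so \eqref{eq:cond1} and \eqref{eq:cond2} coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

We use two known facts. Let $\tilde\sR=I-\tilde P'$ be invertible, with $\tilde P$ substochastic.
\begin{enumerate}
\item[(R1)] For each right-continuous $x$ with left limits and $x(0)\ge0$, there is a unique pair $(z,y)$ such that $z=x+\tilde\sR y\ge0$, $y$ is nondecreasing, $y(0)=0$ and $\int z_i\,dy_i=0$ for all $i$. The map $x\mapsto z$ is Lipschitz in the uniform norm on bounded intervals. See \citet{HR} and \citet[Theorem~7.2]{CY}.
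\item[(R2)] Let $x-x(0)$ be a L\'evy process, such as a possibly degenerate Brownian motion, whose mean drift $v$ satisfies $\tilde\sR^{-1}v<0$. Then $z$ has a unique stationary distribution and converges to it in distribution from every initial state \citep{KR}.
\end{enumerate}
The matrix $\sR_\ell$ has this form, with $\tilde P=P_{\B\B}+P_{\B\LL}(I-P_{\LL\LL})^{-1}P_{\LL\B}$. Hence $\pi_\ell$ is well defined.

By \eqref{eq:kingman}, the vector $(\gamma_\ell Z_{\B_\ell})_{\ell\le d}$ is tight. Pass to a subsequence along which it converges to $Z^*$. Fix $\ell$ and $T>0$, and write $\gamma=\gamma_\ell$ and $\C=\B\cup\HH$. Put $\bar Z(t)=\gamma Z(t/\gamma^2)$, and define $\bar Y$ and $\bar\xi$ in the same way.

\paragraph{The noise.} By Lemma~\ref{lem:stat}(b), $\gamma^2B_j(t/\gamma^2)\to t$ uniformly on $[0,T]$ in probability. Hence $\gamma^2D_j(t/\gamma^2)\to\lambda_jt$ in the same sense. The initial residual times are tight by Lemma~\ref{lem:stat}(c). The functional central limit theorems for random walks and renewal processes, with a random time change, now show that $\bar\xi$ converges to a Brownian motion $\xi^*$ with covariance $\Gamma$, as in \citet{Rei}. Up to a uniformly negligible error, $\bar\xi$ is a function of the primitives that are independent of $X(0)$. The convergence is therefore joint with that of the initial state, and $\xi^*$ is independent of $Z^*$.

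\paragraph{The lighter blocks.} We show that $\sup_{t\le T}\bar Z_\LL(t)\to0$ in probability. Put $W=\sR_{\LL\LL}^{-1}\bar Z_\LL\ge\bar Z_\LL$ and $\chi=\sR_{\LL\LL}^{-1}\bar\xi_\LL$. By \eqref{eq:dyn},
\[
W(t)=W(0)+\chi(t)+\bar Y_\LL(t)-\delta_\LL t/\gamma+\sR_{\LL\LL}^{-1}\sR_{\LL\C}\big(\bar Y_\C(t)-\delta_\C t/\gamma\big).
\]
Here $\sR_{\LL\LL}^{-1}\sR_{\LL\C}\le0$, the vector $\delta_\C/\gamma$ is bounded, and $\delta_i/\gamma\to\infty$ for $i\in\LL$. So there are constants $K_r\to\infty$ such that $W_i(t)\le W_i(s-)+\Delta$ whenever $\bar Z_i>0$ on $(s,t)\subset[0,T]$, where
\[
\Delta=\max_{i\in\LL}\sup_{0\le s\le t\le T}\{\chi_i(t)-\chi_i(s-)-K_r(t-s)\}
\]
and values at $0-$ mean values at $0$. Since $\chi$ has a continuous limit, $\Delta\to0$ in probability.

Let $v=\sR_{\LL\LL}^{-1}\mathbf 1\ge\mathbf 1$ and $\omega=\sup_{t\le T}\max_{i\in\LL}W_i(t)/v_i$. When station $i$ is empty, $W_i=\sum_{j\in\LL}P_{ji}W_j\le(v_i-1)\omega$. Going back from any time to the start of the current busy period, or to time zero, we get
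\[
\omega\le\big(1-1/\max_iv_i\big)\,\omega+\max_iW_i(0)+\Delta .
\]
By \eqref{eq:kingman}, $W(0)\to0$ in probability. Hence $\omega\to0$ in probability.

\paragraph{Block $\ell$ and the heavier blocks.} Multiply \eqref{eq:dyn} by $\Pi=[-\sR_{\C\LL}\sR_{\LL\LL}^{-1},\ I]$. This eliminates $Y_\LL$. Uniformly on $[0,T]$,
\begin{equation}\label{eq:reduced}
\bar Z_\C(t)=\bar Z_\C(0)+\Pi\bar\xi(t)+\big(\sR_{\C\C}-\sR_{\C\LL}\sR_{\LL\LL}^{-1}\sR_{\LL\C}\big)\big(\bar Y_\C(t)-\delta_\C t/\gamma\big)+o_\PP(1).
\end{equation}
By Lemma~\ref{lem:stat}(b), $\E\bar Y_\C(T)=\delta_\C T/\gamma$ is bounded. So $\bar Z_\HH(T)-\bar Z_\HH(0)$ is tight. Each heavier block, on its own scale $\gamma_{\ell'}=o(\gamma)$, therefore changes by $o_\PP(1)$ between times $0$ and $T/\gamma^2$.

Moreover, $\E\bar Y_\HH(T)=\delta_\HH T/\gamma\to0$. The rows of \eqref{eq:reduced} indexed by $\B$ read
\[
\bar Z_\B(t)=\bar Z_\B(0)+\Pi_\ell\bar\xi(t)-\sR_\ell\beta_\B t+\sR_\ell\bar Y_\B(t)+o_\PP(1).
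\]
Each $\bar Y_i$ increases only when $\bar Z_i=0$. By (R1), $\bar Z_\B$ converges to the SRBM that defines $\pi_\ell$, started at $Z_\B^*$ and driven by $\Pi_\ell\xi^*$.

Let $\mathcal P_T$ be the transition operator of this SRBM. The network has the same law at times $0$ and $T/\gamma^2$. Hence, for bounded continuous $f$ and $h$,
\[
\E[f(Z_\B^*)h(Z_\HH^*)]=\E[(\mathcal P_Tf)(Z_\B^*)\,h(Z_\HH^*)].
\]
By (R2), the right side tends to $\pi_\ell(f)\,\E[h(Z_\HH^*)]$ as $T\to\infty$. Thus $Z^*_{\B_\ell}$ has law $\pi_\ell$ and is independent of the later blocks. This holds for every $\ell$ and every subsequential limit, which proves the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:dim}}

Let $n=J-1$ be large and $L=100n$. Jobs arrive at station $1$ as a Poisson process of rate one and visit the stations in order. At stations $1,\dots,n$, a service is \emph{long}, of length $L$, with probability $L^{-2}$, and otherwise has length $1/8$. At station $J$, every service has length $1/2$. Then $c_{s,j}^2\le64$ and $\rho_j\le1/2$.

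Let $F$ be the event that $R_{s,i}(0)\le1/8$ for all $i\le n$ and $|E_1(t)-t|\le L/100$ for all $t\le3L$. By Lemma~\ref{lem:stat}(c), $\PP(R_{s,i}(0)>1/8)\le9/L$, so $\PP(F)\ge0.8$ for large $n$. Let $G$ be the event that exactly one service with index in $[2,30L]$ at stations $1,\dots,n$ is long, and that its index is at most $L$. This event is independent of $F$, and
\[
\PP(G)\ge n(L-1)L^{-2}(1-L^{-2})^{30nL}\ge1/200 .
\]
On $F\cap G$, no other long service occurs in $[0,3L]$.

We use the following consequence of the FCFS recursion. If a stretch of at most $n$ consecutive stations holds at least $m$ jobs, and services there last at most $1/8$, then at least $m$ jobs leave the stretch within time $(m+n)/8$.

Work on $F\cap G$, and let the long service start at time $\sigma$ at station $i$. At least $L$ jobs enter the network by time $1.1L$, so $\sigma\le1.3L$. At least $L/2$ jobs enter during $(\sigma,\sigma+0.6L]$. Hence station $i$ holds at least $L/2$ jobs just before $\tau=\sigma+L$, and at least $L/2$ jobs reach station $J$ during $[\tau,\tau+0.07L]$. Station $J$ completes at most $0.24L+1$ services in $[\tau,\tau+0.12L]$. Therefore $Z_J\ge L/4$ on $[\tau+0.07L,\tau+0.12L]\subset[0,3L]$.

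By stationarity, $3L\,\PP(Z_J\ge L/4)\ge0.05L\,\PP(F\cap G)$. So $\E[Z_J]$ is at least a constant multiple of $J$. \qed

\end{document}
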